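\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\mi}{\mathbf{i}}
\newcommand{\mf}{\mathbf{f}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\dval}{\mathit{dval}}
\newcommand{\cone}{\mathrm{cone}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\ptr}{\mathit{ptr}}

\title{Continuous Reachability for Ordered Data Petri Nets is in PTime, and Decidable in Every Arity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Continuous Reachability for Ordered Data Petri Nets}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
In a data Petri net, tokens carry tuples of values from an infinite ordered domain, and transitions compare these values. Gupta, Shah, Akshay and Hofman proved that continuous reachability is in polynomial time when each token carries one value and only equality is tested. They left the ordered case open. We show that it is in polynomial time as well. We also settle all other arities, for both ordered and unordered data: the problem is NP-complete for every fixed arity $k\ge2$, and ExpTime-complete when the arity is part of the input. The upper bounds come from an algorithm for nonnegative solvability of linear equations over ordered data of any arity. It rests on a substitute for Farkas' lemma obtained from Ramsey theory.
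\end{abstract}

\section{Introduction}

Adding data to the tokens of a Petri net quickly puts exact analysis out of reach. Reachability is undecidable as soon as each token carries one value from an ordered domain~\cite{LNORW}. With pairs of values, even coverability is undecidable, and equality tests suffice for this~\cite{Lasota}. Such nets therefore call for computable over-approximations of the reachability relation.

{\it Continuous reachability.} One such approximation allows transitions to fire in nonnegative rational amounts. For nets without data, Fraca and Haddad showed that the resulting reachability problem is PTime-complete~\cite{FH}. Gupta, Shah, Akshay and Hofman~\cite{GSAH} extended the upper bound to unordered data Petri nets (UDPN), in which a token carries one value and values are tested for equality. They proposed ordered data as the next case. The question is recorded as open by Hofman and R\'o\.zycki~\cite{HR}, who point to its connection with timed nets. We know of no earlier proof even of decidability.

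{\it Linear equations with data.} Hofman and Lasota~\cite{HL} solved the state equation over $\Q^+$ in polynomial time for ordered data of arity one. That equation is necessary for continuous reachability, but not sufficient. Ghosh, Hofman and Lasota~\cite{GHL} solved linear programs over unordered data of any arity in exponential time, and in polynomial time when the number of data values indexing each unknown and each constraint is bounded. Over ordered data of any arity, equations \emph{without} sign constraints are decidable~\cite{GL,YBK}. A different relaxation, integer reachability for equality data, was recently shown decidable in~\cite{GKL}.

{\it Our contribution.} We determine the complexity of continuous reachability in every arity. It is PTime-complete in arity one, NP-complete in each fixed arity $k\ge2$, and ExpTime-complete in general. A net may mix ordered and unordered transitions, so the first statement contains the main theorem of~\cite{GSAH}.

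Both \cite{GSAH} and \cite{GHL} average a solution over permutations of the data it uses. This is unavailable here, since a finite linear order has no nontrivial automorphism. The linear bound of~\cite{GSAH} on the number of data values also fails (Example~\ref{ex:exp}). We therefore look for symmetric certificates of \emph{non}-reachability. First we stamp tokens with time, which turns reachability into membership in a cone. By a fixed-point theorem of Pestov~\cite{Pestov}, a cone invariant under order automorphisms extends, modulo the lines it contains, to an invariant total order. Such an order yields either an invariant linear functional or one dominant data value. We detect the former by linear programming. We detect the latter by naming that value and recursing, and the depth of the recursion is bounded in terms of the arity.

{\it Origins of the techniques.} Ordering the steps of a run by data values, and reading a solution along the data order, both appear in~\cite{HL}. Pestov's theorem was used to symmetrize solutions of infinite constraint systems in~\cite{KKOT}. Our search for a dominant value resembles the domination lemma of~\cite{BKL}, and repeatedly discarding unusable generators follows~\cite{FH}. Section~\ref{sec:local} is a quantitative variant of results in~\cite{BFKM,YBK} and uses their iterated differences, known as cogs. The lower bounds adapt standard ones for conjunctive queries and Datalog~\cite{DEGV}.

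\section{Preliminaries}

Vector spaces and linear maps are over $\Q$, and $\Q^+$ is the set of nonnegative rationals. We write $\cone(Z)$ for the set of finite $\Q^+$-combinations of vectors in $Z$. A \emph{cone} is a set of this form. The \emph{lineality space} of a cone $C$ is the subspace $\lin(C)=C\cap-C$.

The data domain $\D$ is a countable dense linear order without endpoints. For a finite $S\subseteq\D$, let $G_S$ be the group of order automorphisms of $\D$ that fix $S$ pointwise. Its orbits are called \emph{$S$-orbits}. An object fixed by $G_S$ is \emph{supported by $S$}. The \emph{gaps} of $S$ are the $|S|+1$ intervals into which $S$ cuts $\D\setminus S$. An \emph{$S$-bump} is an automorphism, given together with an interval $[\alpha,\beta]$ disjoint from $S$, outside which it is the identity. Bumps are \emph{disjoint} if their intervals are. Disjoint bumps commute.

Let $P$ be a finite set of \emph{places}, each with an arity, and let $k\ge1$ bound the arities. A \emph{token} is an expression $p(\alpha_1,\dots,\alpha_r)$, where $p\in P$ has arity $r$ and $\alpha_i\in\D$. Let $V$ be the vector space with the tokens as its basis. Automorphisms act on $V$ by renaming data. By $\dval(v)$ we denote the finite set of data values occurring in $v\in V$. An \emph{$S$-module} is a $G_S$-invariant subspace of $V$, and $\langle Z\rangle_S$ is the least $S$-module containing $Z$. We use four elementary facts.

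\begin{description}
\item[(F1)] If $|\dval(v)|\le m$, then the $S$-orbit of $v$ splits into at most $2m+1$ orbits of $G_{S\cup\{\alpha\}}$, according to the position of $\alpha$ among the data of the vector. Representatives are computable in polynomial time. Similarly, $\D^r$ has at most $\prod_{i=1}^r(2|S|+2i-1)$ $S$-orbits.

\item[(F2)] For a finite $A\subseteq\D$ and $g\in G_S$, one can take $A$ to $gA$ by finitely many \emph{moves}. A move displaces one value outside $S$ without meeting or crossing $S$ or the other values. (First move the values that must increase, largest first, and then those that must decrease, smallest first.) Each move is realized by an $S$-bump.

\item[(F3)] Let an object $o$ be supported by $S\cup\{\alpha\}$, where $\alpha$ lies in a gap $J$ of $S$. Then $g\alpha\mapsto go$, for $g\in G_S$, is a well-defined map on $J$ that commutes with $G_S$. The group $G_S$ is transitive on increasing pairs from $J$. Hence, if this map takes some value twice, it is constant and $o$ is supported by $S$. If its values are sets comparable under inclusion, it is constant or strictly monotone.

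\item[(F4)] If $g_1,\dots,g_{k+1}$ are pairwise disjoint bumps, then $\prod_i(1-g_i)$ vanishes on $V$, because every token is fixed by some $g_i$.
\end{description}

In all inputs, coefficients are written in binary and arities in unary. Data values are given as rationals, of which only the order matters.

\section{Data Petri nets and continuous reachability: Our main results}

\begin{definition}
A \emph{data Petri net} consists of a finite set $P$ of places with arities and a finite set $T$ of transitions. A transition $t$ is either \emph{ordered} or \emph{unordered}. It has a list of variables $x_1,\dots,x_m$ and two finite multisets $F(\bullet,t)$ and $F(t,\bullet)$ of expressions $p(x_{i_1},\dots,x_{i_r})$, where $p\in P$ has arity $r$. The \emph{arity} of the net is the largest arity of a place.
\end{definition}

A \emph{mode} of $t$ is an injective map $\pi$ from its variables to $\D$. If $t$ is ordered, we require $\pi(x_1)<\dots<\pi(x_m)$. Substitution gives vectors $F(\bullet,t)\pi$ and $F(t,\bullet)\pi$ in $V$. A \emph{marking} is a vector of $V$ with nonnegative coefficients. A \emph{step} $(c,t,\pi)$, with $c\in\Q^+$, is fireable at a marking $\mm$ if $\mm\ge c\,F(\bullet,t)\pi$. It leads to
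\[
\mm-c\,F(\bullet,t)\pi+c\,F(t,\bullet)\pi .
\]
A \emph{run} is a finite sequence of steps fired one after another. The \emph{continuous reachability problem} asks, given a net and markings $\mi,\mf$, whether some run leads from $\mi$ to $\mf$.

The UDPN of~\cite{GSAH} are the nets with unary places and unordered transitions. Unary places and ordered transitions give the usual Petri nets with ordered data. The following example shows how differently the latter behave.

\begin{example}\label{ex:exp}
Take a unary place $p$ and one ordered transition that consumes $K\cdot p(x_1)$ and produces $(K+1)\cdot p(x_2)$. Let $\mi=p(\alpha)$ and $\mf=2p(\beta)$ with $\alpha<\beta$, and put $r=1+1/K$. Mass sent from $\alpha$ to $\beta$ in $j$ hops is multiplied by $r^j$. Since $r\le2\le r^K$, we reach $\mf$ by splitting the mass between a route with one hop and a route with $K$ hops.

On the other hand, suppose a run from $\mi$ to $\mf$ uses the values $\alpha_0<\dots<\alpha_n$. No step increases $\sum_j r^{n-j}\,\mm(p(\alpha_j))$. Hence $r^n\ge2$, and $n\ge K\ln2$ is exponential in the size of the net.
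\end{example}

The algorithmic core of the paper is the following theorem, proved in Section~\ref{sec:alg}.

\begin{theorem}\label{thm:cone}
Given finite sets $S\subseteq\D$ and $X\subseteq V$, and $b\in V$ with $\dval(b)\subseteq S$, one can decide whether $b\in\cone(G_SX)$ in time $N^{O(k)}$, where $N$ is the size of the input.
\end{theorem}

A single transition may have exponentially many $S$-orbits of modes. In Section~\ref{sec:cara} we show that few orbits are ever needed.

\begin{theorem}\label{thm:cara}
In the setting of Theorem~\ref{thm:cone}, if $b\in\cone(G_SX)$, then $b\in\cone(G_SX_0)$ for some $X_0\subseteq X$ with $|X_0|\le(|P|+|S|+k)^{O(k^2)}$.
\end{theorem}

In Section~\ref{sec:reach} we combine these theorems with the reduction of Section~\ref{sec:time} to obtain our main result.

\begin{theorem}[Continuous reachability for data Petri nets]\label{thm:main}
Continuous reachability is
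\begin{enumerate}
\item PTime-complete for nets of arity at most $1$;
\item NP-complete for nets of arity at most $k$, for every fixed $k\ge2$;
\item ExpTime-complete for nets of unrestricted arity.
\end{enumerate}
The lower bounds hold when all transitions are ordered, and also when all are unordered. If both the arity and the number of variables per transition are bounded, the problem is in PTime.
\end{theorem}

\section{Equivalent formulation via cones}\label{sec:time}

We first remove the fireability condition, at the price of one extra coordinate that holds a time stamp. For each place $p$ of arity $r$, take places $p^{\rm ini},p^{\rm fin}$ of arity $r$ and places $p^{\rm in},p^{\rm out}$ of arity $r+1$. For a token $e=p(\bar\alpha)$ and $\tau\in\D$, put
\[
e^{\rm ini}=p^{\rm ini}(\bar\alpha),\quad e^{\rm fin}=p^{\rm fin}(\bar\alpha),\quad
e^{\rm in}_\tau=p^{\rm in}(\bar\alpha,\tau),\quad e^{\rm out}_\tau=p^{\rm out}(\bar\alpha,\tau),
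\]
and extend this notation linearly. Let $Z$ consist of the \emph{firing vectors}
\[
(F(t,\bullet)\pi)^{\rm out}_\tau-(F(\bullet,t)\pi)^{\rm in}_\tau
\]
for all transitions $t$, modes $\pi$ and $\tau\in\D$, and of the \emph{transport vectors}
\[
e^{\rm in}_\tau-e^{\rm ini},\qquad e^{\rm out}_\tau-e^{\rm in}_\tau,\qquad
e^{\rm in}_{\tau'}-e^{\rm out}_\tau,\qquad e^{\rm fin}-e^{\rm out}_\tau
\]
for all tokens $e$ and all $\tau<\tau'$. The set $Z$ is invariant under all automorphisms.

\begin{lemma}\label{lem:time}
There is a run from $\mi$ to $\mf$ iff $\mf^{\rm fin}-\mi^{\rm ini}\in\cone(Z)$.
\end{lemma}

\begin{proof}
Suppose a run visits $\mi=\mm_0,\dots,\mm_n=\mf$. If $n=0$, transport vectors suffice. Otherwise choose $\tau_1<\dots<\tau_n$ and consider the sequence
\[
\mi^{\rm ini},\ (\mm_0)^{\rm in}_{\tau_1},\ (\mm_1)^{\rm out}_{\tau_1},\ (\mm_1)^{\rm in}_{\tau_2},\ \dots,\ (\mm_n)^{\rm out}_{\tau_n},\ \mf^{\rm fin}.
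\]
If the $j$-th step is $(c,t,\pi)$, then $(\mm_j)^{\rm out}_{\tau_j}-(\mm_{j-1})^{\rm in}_{\tau_j}$ is $c$ times a firing vector plus $u^{\rm out}_{\tau_j}-u^{\rm in}_{\tau_j}$, where $u=\mm_{j-1}-cF(\bullet,t)\pi\ge0$. All other differences of consecutive terms are $\Q^+$-combinations of transport vectors. Summing the differences gives the claim.

Conversely, write $b=\mf^{\rm fin}-\mi^{\rm ini}$ as a $\Q^+$-combination of $Z$. Each firing vector in it, with its coefficient, gives a step with a time stamp. List these steps in order of time, breaking ties arbitrarily. Fix a token $e$, and let $c_\tau$ and $d_\tau$ be the total amounts of $e$ consumed and produced by the steps with stamp $\tau$.

The sum of the coefficients of $e^{\rm ini}$, $e^{\rm fin}$ and all $e^{\rm in}_\tau,e^{\rm out}_\tau$ vanishes on transport vectors. Evaluating it at $b$ gives $\mf(e)-\mi(e)=\sum_\tau(d_\tau-c_\tau)$. So the steps have the right total effect.

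Now fix $\tau$, and sum the coefficients of $e^{\rm ini}$, of $e^{\rm in}_\theta$ for $\theta\le\tau$, and of $e^{\rm out}_\theta$ for $\theta<\tau$. This sum is nonpositive on every transport vector. Evaluating it at $b$ gives
\[
c_\tau\le\mi(e)+\sum_{\theta<\tau}(d_\theta-c_\theta).
\]
Thus the marking reached before time $\tau$ covers everything consumed at time $\tau$, and every step is fireable. \qed
\end{proof}

\section{Membership in a module is local}\label{sec:local}

Before turning to cones we need some linear algebra. For a finite $R\subseteq\D$, let $\sigma_R(v)$ list, for each $R$-orbit of tokens, the sum of the coefficients of $v$ on that orbit. This is a linear map to a space of finite dimension. Its kernel $K_R$ is spanned by the differences of tokens in the same $R$-orbit. The next lemma is proved in Appendix~\ref{app:local}.

\begin{lemma}\label{lem:sep}
Let $W$ be an $R$-module and let $v\in W+K_R$. If the coset $v+W$ is supported by $R$, then $v\in W$.
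\end{lemma}

\begin{lemma}\label{lem:local}
Let $W$ be an $S$-module and $v\in V$. Then $v\in W$ iff $\sigma_{S\cup B}(v)\in\sigma_{S\cup B}(W)$ for every $B\subseteq\D$ with $|B|\le2k$.
\end{lemma}

\begin{proof}
Only sufficiency needs proof, so let $v\notin W$. Put $A_0=\dval(v)\setminus S$. Choose pairwise disjoint $S$-bumps $g_\alpha$, for $\alpha\in A_0$, with $g_\alpha\alpha\ne\alpha$. Take an inclusion-maximal $A\subseteq A_0$ such that
\[
u=\prod_{\alpha\in A}(1-g_\alpha)\,v\notin W.
\]
By (F4) we have $|A|\le k$, so $B=A\cup\{g_\alpha\alpha:\alpha\in A\}$ has at most $2k$ elements.

The coset $u+W$ is supported by $S\cup B\cup A_0$. For $\beta\in A_0\setminus A$, the bump $g_\beta$ moves only $\beta$ within this set, and it fixes the coset by maximality of $A$. By (F3) these values $\beta$ can be removed from the support one by one. So $u+W$ is supported by $S\cup B$, and Lemma~\ref{lem:sep} gives $u\notin W+K_{S\cup B}$.

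Since $u$ is a signed sum of vectors $gv$ with $g\in G_S$, one of them lies outside $W+K_{S\cup B}$. Then $v\notin W+K_{S\cup g^{-1}B}$, so the condition fails for $g^{-1}B$. \qed
\end{proof}

\begin{corollary}\label{cor:length}
If $|S|\le s$, then a chain of $S$-modules has at most $\ell(s)=|P|(2s+6k)^{3k}$ strict inclusions.
\end{corollary}

\begin{proof}
The dimension of $\sigma_{S\cup B}(W)$ depends only on $W$ and the $S$-orbit of $B$. By (F1) it is at most $|P|(2s+6k)^k$, and there are at most $(2s+4k)^{2k}$ orbits of sets $B$ with $|B|\le2k$. By Lemma~\ref{lem:local}, the sum of these dimensions grows at every strict inclusion. \qed
\end{proof}

\section{Cone membership is in PTime for fixed arity}

We prove Theorems~\ref{thm:cone} and~\ref{thm:cara}. We first identify two obstructions that can prevent an invariant cone from being a whole module. We then give a test for each, and combine the tests into a recursive algorithm.

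\subsection{Characterizing proper cones}

An \emph{oriented gap} $(I,\prec)$ of $S$ is a gap $I$ with one of the two orders $<$ and $>$. We add an element $\infty$, which is $\prec$-above all of $I$ and is fixed by $G_S$.

\begin{lemma}\label{lem:dich}
Let $U=\langle w_1,\dots,w_n\rangle_S$ and let $C\subsetneq U$ be a $G_S$-invariant cone. Then at least one of the following holds.
\begin{enumerate}
\item[(a)] There is a nonzero $G_S$-invariant linear map $\varphi:U\to\R$ with $\varphi\ge0$ on $C$.
\item[(b)] There are an oriented gap $(I,\prec)$ of $S$ and a map $\lambda:U\to I\cup\{\infty\}$, not identically $\infty$, such that
\begin{description}
\item[(V1)] $\lambda(u)\in\dval(u)\cup\{\infty\}$ and $\lambda(gu)=g\lambda(u)$ for all $u\in U$, $g\in G_S$;
\item[(V2)] $\{u\in U:\lambda(u)\succ\alpha\}$ is a subspace for every $\alpha\in I$;
\item[(V3)] $\lambda(u)\succeq\lambda(u+u')$ for all $u,u'\in C$.
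\end{description}
\end{enumerate}
\end{lemma}

As an illustration, let $C$ be generated by the vectors $p(\beta)-p(\alpha)$ with $\alpha<\beta$, let $U$ be its span, and let $S=\emptyset$. Here (a) fails, and (b) holds with $\lambda(u)=\min\dval(u)$.

The proof uses Pestov's theorem~\cite{Pestov}, a consequence of Ramsey's theorem: \emph{every continuous action of $\mathrm{Aut}(\Q,<)$ on a nonempty compact Hausdorff space has a fixed point}. The group carries the topology of pointwise convergence, with $\Q$ discrete. The same then holds for $G_S$, which is a product of $|S|+1$ copies of this group. Indeed, the fixed points of one factor form a nonempty compact set on which the other factors act.

\begin{proof}[of Lemma~\ref{lem:dich}]
Let $M=U/\lin(C)$. This space is nonzero, and the image of $C$ in it has trivial lineality space. We construct $\varphi$ or $\lambda$ on $M$ and compose with the quotient map.

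{\bf Step 1: An invariant order.} Let $\Omega$ be the set of cones $H\subseteq M$ that contain the image of $C$ and satisfy $H\cap-H=\{0\}$ and $H\cup-H=M$. By Zorn's lemma there is a maximal cone $H$ with the first two properties. It has the third: if $-u\notin H$, then $H+\Q^+u$ still has trivial lineality space, so $u\in H$. Hence $\Omega\ne\emptyset$.

The set $\Omega$ is closed in $\{0,1\}^M$, so it is compact. The group $G_S$ acts on it, and the action is continuous because each element of $M$ has a finite support. A fixed point $H$ defines a $G_S$-invariant total order on $M$, by $u\le u'$ iff $u'-u\in H$. In this order the image of $C$ is nonnegative.

Call a subspace $E\subseteq M$ \emph{convex} if $0\le u\le u'\in E$ implies $u\in E$. As the order is total, the convex subspaces form a chain under inclusion. Put
\[
z=\sum_i|w_i|>0,\qquad E_0=\{u\in M:|u|\le qz\text{ for some }q\in\Q^+\}.
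\]
Then $E_0$ is convex and has a finite support. The union of the chain $\{gE_0:g\in G_S\}$ is a subspace containing every $gw_i$, so it equals $M$.

{\bf Step 2: If $E_0=M$, then (a) holds.} Put
\[
\varphi(u)=\inf\{q\in\Q:u\le qz\}=\sup\{q\in\Q:qz\le u\}.
\]
This is a monotone linear map to $\R$ with $\varphi(z)=1$. The two formulas show that every monotone linear $\psi:M\to\R$ equals $\psi(z)\varphi$. In particular $\varphi\circ g=\chi(g)\varphi$, where $\chi(g)=\varphi(gz)$ is a homomorphism from $G_S$ to the multiplicative group of $\R$.

Let a finite set $A\supseteq S$ support $z$. Then $\chi=1$ on $G_A$. Every $S$-bump is conjugate in $G_S$ to one whose interval misses $A$, so $\chi=1$ on $S$-bumps. By (F2), every $g\in G_S$ agrees on $A$ with a product of $S$-bumps. Hence $\chi=1$ everywhere, and $\varphi$ is invariant.

{\bf Step 3: If $E_0\ne M$, one data value dominates.} Consider the pairs $(E,A)$ such that $A\subseteq\D\setminus S$ is finite, $E\ne M$ is a convex subspace supported by $S\cup A$, and $\bigcup_{g\in G_S}gE=M$. The subspace $E_0$ gives such a pair. Choose one with $|A|$ minimal. Clearly $A\ne\emptyset$. We claim that $|A|=1$.

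For $\alpha\in A$, let $J_\alpha$ be the gap of $S\cup(A\setminus\{\alpha\})$ that contains $\alpha$. For $\xi\in J_\alpha$, let $E_\alpha(\xi)$ be the subspace obtained from $E$ by moving $\alpha$ to $\xi$, as in (F3). The union of all $E_\alpha(\xi)$ is a convex subspace that contains $E$ and is supported by $S\cup(A\setminus\{\alpha\})$. By minimality,
\begin{equation}\label{eq:union}
\bigcup_{\xi\in J_\alpha}E_\alpha(\xi)=M.
\end{equation}
So $E_\alpha$ is not constant, and by (F3) it is strictly monotone. Therefore $J^+_\alpha=\{\xi:E_\alpha(\xi)\supsetneq E\}$ is one of the two gaps of $S\cup A$ next to $\alpha$. On this gap, $E_\alpha(\xi)$ grows as $\xi$ moves away from $\alpha$.

Suppose that $A$ contains two values $\alpha\ne\beta$. Call $(\xi,\eta)\in J_\alpha^+\times J_\beta^+$ \emph{far} if $J_\alpha^+\ne J_\beta^+$, or if these gaps coincide and the sequence $\alpha,\eta,\xi,\beta$ is strictly monotone. The far pairs form a single $(S\cup A)$-orbit. Hence $E_\alpha(\xi)$ and $E_\beta(\eta)$ compare in the same way for all far pairs.

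Fix $\xi\in J_\alpha^+$. Since $E_\alpha(\xi)\ne M$, equation~\eqref{eq:union} for $\beta$ shows that $E_\alpha(\xi)\subsetneq E_\beta(\eta)$ once $\eta\in J^+_\beta$ is distant enough from $\beta$. Moving $\eta$ further if necessary makes the pair far. By symmetry, there is also a far pair with $E_\beta(\eta)\subsetneq E_\alpha(\xi)$. This contradiction proves the claim.

{\bf Step 4: If $E_0\ne M$, then (b) holds.} Now $A=\{\alpha\}$, and $I=J_\alpha$ is a gap of $S$. Orient it so that $E_\alpha$ decreases along $\prec$. For $u\in U$, let $D(u)$ be the set of $\xi\in I$ such that the class of $u$ lies in $E_\alpha(\xi)$. This is an initial segment of $(I,\prec)$, nonempty by~\eqref{eq:union}, and $D(gu)=gD(u)$ for $g\in G_S$.

In particular, $D(u)$ is a union of points and gaps of $S\cup\dval(u)$. So either $D(u)=I$, and we put $\lambda(u)=\infty$, or $D(u)$ has a $\prec$-supremum in $\dval(u)\cap I$, which we take as $\lambda(u)$. This gives (V1). The map $\lambda$ is not identically $\infty$, because $E\ne M$. The set in (V2) is the preimage of the subspace $\bigcup_{\xi\succ\alpha'}E_\alpha(\xi)$, where $\alpha'$ is the value considered there. Finally, for $u,u'\in C$ we have $0\le u\le u+u'$ in $M$. Convexity gives $D(u+u')\subseteq D(u)$, and (V3) follows. \qed
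\end{proof}

\subsection{Two tests for reversibility}

A \emph{system} is a triple $(S,Y,X)$, where $S\subseteq\D$ is finite and $Y,X$ are finite lists of vectors. Vectors of $Y$ may be used with either sign, and those of $X$ only nonnegatively. Accordingly, we associate with a system
\[
W=\langle Y\rangle_S,\qquad C=W+\cone(G_SX),\qquad U=W+\langle X\rangle_S.
\]
A vector $x\in X$ is \emph{reversible} if $-x\in C$. Equivalently, $x$ is one of the $x_i$ in some relation
\begin{equation}\label{eq:rel}
\sum_ic_i\,g_ix_i\in W,\qquad c_i>0,\ g_i\in G_S,\ x_i\in X.
\end{equation}
Let $X_{\rm rev}$ be the list of reversible vectors. Only they occur in relations~\eqref{eq:rel}, so deleting other vectors from $X$ does not change $X_{\rm rev}$. Moreover,
\begin{equation}\label{eq:lin}
\lin(C)=W+\cone(G_SX_{\rm rev})=W+\langle X_{\rm rev}\rangle_S,
\end{equation}
since adding representations of $u$ and $-u$ as elements of $C$ gives a relation~\eqref{eq:rel}.

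\subsubsection{The balance test.}
This test corresponds to case (a). Consider the $S$-module
\[
W^\circ=W+\mathrm{span}\{gx-x:g\in G_S,\ x\in X\}.
\]
We call $x\in X$ \emph{balanced} if $\sum_{y\in X}c_y\,y\in W^\circ$ for some $c_y\in\Q^+$ with $c_x\ge1$. Note that an invariant linear map that vanishes on $W$ also vanishes on $W^\circ$.

\subsubsection{The scan test.}
This test corresponds to case (b). There is one scan for each oriented gap $(I,\prec)$ of $S$. The scan fixes a value $\alpha\in I$. For each $x\in X$ it keeps a \emph{pointer} $\ptr(x)$ in the set $(\dval(x)\cap I)\cup\{\infty\}$, initially the $\prec$-least element of that set. The pointer is meant as a lower bound on $\lambda(x)$.

If $\ptr(x)\ne\infty$, let $x^\alpha=gx$ for some $g\in G_S$ with $g\,\ptr(x)=\alpha$. The pointers determine a \emph{derived system} $(S',Y',X')$. Here $S'=S\cup\{\alpha\}$, the list $X'$ consists of the vectors $x^\alpha$, and $Y'$ consists of representatives of the $S'$-orbits in
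\[
G_SY\ \cup\ \{gx:x\in X,\ g\in G_S,\ g\,\ptr(x)\succ\alpha\}.
\]
We write $W',C',U'$ for the sets associated with the derived system. The $S'$-orbit of $x^\alpha$ is $\{gx:g\in G_S,\ g\,\ptr(x)=\alpha\}$. Therefore
\begin{equation}\label{eq:derived}
\begin{aligned}
W'&=W+\mathrm{span}\{gx:g\,\ptr(x)\succ\alpha\},\\
U'&=W+\mathrm{span}\{gx:g\,\ptr(x)\succeq\alpha\}.
\end{aligned}
\end{equation}

The scan proceeds in \emph{rounds}. In a round we form the derived system. For every $x$ such that $x^\alpha$ is reversible in it, we advance $\ptr(x)$ to the next element of $(\dval(x)\cap I)\cup\{\infty\}$. The scan ends after a round in which no pointer moves. A vector $x$ is \emph{stuck} if some scan ends with $\ptr(x)\ne\infty$.

\begin{lemma}\label{lem:sound}
A reversible vector is balanced and is not stuck.
\end{lemma}

\begin{proof}
Let $x$ occur in a relation~\eqref{eq:rel}. Then $\sum_ic_ix_i\in W^\circ$, and rescaling shows that $x$ is balanced.

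Suppose a scan ends with $\ptr(x)\ne\infty$. Then the $\prec$-least of the values $g_i\,\ptr(x_i)$ lies in $I$. After applying an element of $G_S$ to the relation, we may assume that it is $\alpha$. The terms with $g_i\,\ptr(x_i)\succ\alpha$ belong to $W'$. The remaining terms form a nonempty relation of type~\eqref{eq:rel} in the derived system. So a pointer would have moved in the last round, a contradiction. \qed
\end{proof}

The next lemma provides the converse. The algorithm needs only the case $X_0=X$, where (iii) is trivial. The general case is used for Theorem~\ref{thm:cara}.

\begin{lemma}\label{lem:complete}
Let $(S,Y,X)$ be a system and let $X_0\subseteq X$. Suppose that
\begin{enumerate}
\item[(i)] every $G_S$-invariant linear map $U\to\R$ that vanishes on $W$ and is nonnegative on $X_0$ is zero;
\item[(ii)] no vector of $X$ is stuck;
\item[(iii)] in every round of every scan, $\lin(C')$ is unchanged when $X'$ is cut down to the vectors $x^\alpha$ with $x\in X_0$, while $Y'$ is kept.
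\end{enumerate}
Then $W+\cone(G_SX_0)=U$.
\end{lemma}

\begin{proof}
Suppose that $C_0=W+\cone(G_SX_0)$ differs from $U$, and apply Lemma~\ref{lem:dich} to it. A linear map that is nonnegative on $C_0$ vanishes on $W$, so (i) excludes case (a). Let $(I,\prec)$ and $\lambda$ be as in case (b). For $w\in W$, (V3) and (V1) give $\lambda(w)\succeq\lambda(w-w)=\infty$.

We show that $\lambda(x)\succeq\ptr(x)$ holds for all $x\in X$ throughout the scan of $(I,\prec)$. Initially this follows from (V1). Assume it at the start of a round, and let
\[
U_\alpha=\{u\in U:\lambda(u)\succ\alpha\}.
\]
By (V1) and (V2) this is an $S'$-module. By the assumption and~\eqref{eq:derived}, it contains $W'$.

Let $x\in X_0$ be such that $x^\alpha$ is reversible in the cut-down derived system. Then $x^\alpha\in C_0$, and $x^\alpha+u\in W'$ for some $u\in C_0$. By (V3), $\lambda(x^\alpha)\succeq\lambda(x^\alpha+u)\succ\alpha$. By~\eqref{eq:lin}, the lineality space of the cut-down system therefore lies in $U_\alpha$. By (iii), so does $\lin(C')$.

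Consequently, every $x\in X$ whose pointer moves in this round has $\lambda(x^\alpha)\succ\alpha$, that is, $\lambda(x)\succ\ptr(x)$. By (V1), $\lambda(x)$ is at least the new pointer. This completes the induction.

By (ii), all pointers end at $\infty$. So $\lambda=\infty$ on $W\cup X$, and by (V1) and (V2) on all of $U$. This contradicts (b). \qed
\end{proof}

\subsection{The algorithm}\label{sec:alg}

A scan needs the reversible vectors of its derived systems, so the algorithm is recursive. The following notion bounds the depth. A system has \emph{rank at most $d$} if
\[
(1-g_1)\cdots(1-g_d)\,U\subseteq W
\]
for all pairwise disjoint $S$-bumps $g_1,\dots,g_d$. By (F4), every system has rank at most $k+1$. Rank at most $0$ means $U=W$, and then all of $X$ is reversible. Deleting vectors from $X$ preserves any bound on the rank.

\begin{lemma}\label{lem:rank}
If a system has rank at most $d\ge1$, then its derived systems have rank at most $d-1$.
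\end{lemma}

\begin{proof}
Let $g_1,\dots,g_{d-1}$ be pairwise disjoint $S'$-bumps, let $u\in U'$, and put $v=\prod_i(1-g_i)u\in U'$. The intervals of these bumps are closed and avoid $\alpha$. So there is an $S$-bump $g$, disjoint from them, with $g\alpha\succ\alpha$. The rank bound gives $v-gv\in W$, and~\eqref{eq:derived} gives $gU'\subseteq W'$. Hence $v\in W'$. \qed
\end{proof}

\noindent{\bf The procedure.} Given a system of rank at most $d$, we compute $X_{\rm rev}$ as follows.
\begin{enumerate}
\item If $d=0$, return $X$.
\item Find the balanced vectors. Run all $2(|S|+1)$ scans, treating each derived system by a recursive call with the bound $d-1$.
\item If some vector is unbalanced or stuck, delete it from $X$ and go back to 2. Otherwise return $X$.
\end{enumerate}

\begin{proof}[of Theorem~\ref{thm:cone}]
Since $G_S$ fixes $b$, we have $b\in\cone(G_SX)$ iff $-b$ is reversible in the system $(S,\emptyset,X\cup\{-b\})$. We run the procedure on this system with $d=k+1$.

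{\bf Correctness.} We use induction on $d$. The recursive calls are legitimate by Lemma~\ref{lem:rank}. By Lemma~\ref{lem:sound} only irreversible vectors are deleted, so $X_{\rm rev}$ never changes. At the end no vector is stuck and all are balanced. Adding up the witnesses of balance gives $\sum_{x\in X}c_xx\in W^\circ$ with all $c_x>0$. Hence an invariant linear map that vanishes on $W$ and is nonnegative on $X$ vanishes on $X$, and so on $U$. Lemma~\ref{lem:complete} with $X_0=X$ gives $C=U$. Thus all remaining vectors are reversible.

{\bf Number and size of the calls.} Every vector in every system is a renamed copy of an input vector or of $-b$, so it has at most $N$ data values. In every call, $|X|$ and $|S|$ are $O(N)$. A call performs at most $|X|+1$ iterations, and a scan has at most $N|X|+1$ rounds. So a call makes $N^{O(1)}$ recursive calls, and there are $N^{O(k)}$ calls in total. By (F1), passing to a derived system multiplies $|X|+|Y|$ by $O(N)$. Hence all systems have size $N^{O(k)}$, after renumbering their data values in increasing order.

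{\bf Cost of the balance test.} For $x\in X$ and $\beta\in\dval(x)\setminus S$, let $x_\beta$ be the result of one move that increases $\beta$. The change caused by any move of a vector in $G_Sx$ lies, up to sign, in the $S$-orbit of some $x_\beta-x$. By (F2), the module $W^\circ$ is therefore generated by $Y$ and the vectors $x_\beta-x$. These are $N^{O(k)}$ generators, each with at most $N+1$ data values.

By Lemma~\ref{lem:local}, $\sum_yc_yy\in W^\circ$ holds iff
\begin{equation}\label{eq:lp}
\sum_{y\in X}c_y\,\sigma_{S\cup B}(y)\in\sigma_{S\cup B}(W^\circ)\qquad\text{whenever }|B|\le2k.
\end{equation}
Let $R$ consist of $S$ and all data values in $X$. The condition for $B$ depends only on the $R$-orbit of $B$, so $N^{O(k)}$ sets $B$ suffice. For each of them, (F1) splits the $S$-orbit of a generator of $W^\circ$ into at most $(2N+3)^{2k}$ orbits of $G_{S\cup B}$, and $\sigma_{S\cup B}$ is constant on each. This gives an explicit spanning set of $\sigma_{S\cup B}(W^\circ)$. Thus~\eqref{eq:lp}, together with $c_y\ge0$ and $c_x\ge1$, is an ordinary linear program of size $N^{O(k)}$. It is solvable in time polynomial in its size~\cite{Schrijver}. \qed
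\end{proof}

\subsection{Bounding the number of orbits}\label{sec:cara}

\begin{lemma}\label{lem:cara}
Let $(S,Y,X)$ have rank at most $d$, and let $|S|+d\le s$. Then there is $X_0\subseteq X$ with $|X_0|\le(2(s+2)\ell(s))^d$ such that $W+\cone(G_SX_0)$ has the same lineality space as $C$.
\end{lemma}

\begin{proof}
Write $\ell=\ell(s)$ and $L=2(s+2)\ell$. We use induction on $d$. For $d=0$ take $X_0=\emptyset$. Let $d\ge1$. By~\eqref{eq:lin} we may assume $X=X_{\rm rev}$, so that $C=U$. It suffices to meet the conditions of Lemma~\ref{lem:complete}. Condition (ii) holds by Lemma~\ref{lem:sound}.

For (i), note that $G_S$ acts trivially on $U/W^\circ$. Every subspace between $W^\circ$ and $U$ is thus an $S$-module, and $\dim U/W^\circ\le\ell$ by Corollary~\ref{cor:length}. As $C=U$, the images of $X$ generate $U/W^\circ$ as a cone. Select at most $\ell$ vectors of $X$ whose images form a basis. By Carath\'eodory's theorem for cones, the negative of their sum is, modulo $W^\circ$, a $\Q^+$-combination of at most $\ell$ vectors of $X$. Select these too. An invariant linear map that vanishes on $W$ and is nonnegative on the selected vectors vanishes on the basis, and so is zero.

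For (iii), fix a scan, and let $W'_j$ and $C'_j$ belong to its $j$-th round. If $x^\alpha$ is reversible in round $j$, then its pointer advances, so $x^\alpha\in W'_{j+1}$. By~\eqref{eq:lin} and~\eqref{eq:derived} we get a chain of $S'$-modules
\[
W'_1\subseteq\lin(C'_1)\subseteq W'_2\subseteq\lin(C'_2)\subseteq\cdots.
\]
By Corollary~\ref{cor:length}, at most $\ell$ rounds have $\lin(C'_j)\ne W'_j$. In all other rounds, (iii) holds for any $X_0$. For each exceptional round, Lemma~\ref{lem:rank} and the induction hypothesis give at most $L^{d-1}$ vectors $x^\alpha$ that preserve $\lin(C'_j)$. Select the corresponding vectors $x$.

Enlarging $X_0$ preserves (i) and (iii). So we let $X_0$ consist of all selected vectors. Their number is at most $2\ell+2(s+1)\ell L^{d-1}\le L^d$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:cara}]
Apply Lemma~\ref{lem:cara} to $(S,\emptyset,X\cup\{-b\})$ with $d=k+1$ and $s=|S|+k+1$. The lineality space contains $b$. Hence $b\in\cone(G_SX_0)+\Q^+(-b)$ for some $X_0\subseteq X$ of the required size, and so $b\in\cone(G_SX_0)$. \qed
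\end{proof}

\section{The complexity of continuous reachability}\label{sec:reach}

We now prove the upper bounds of Theorem~\ref{thm:main}. The lower bounds are in Appendix~\ref{app:lower}. Let $Z$ be as in Section~\ref{sec:time}, and put $S=\dval(\mi)\cup\dval(\mf)$ and $b=\mf^{\rm fin}-\mi^{\rm ini}$. By Lemma~\ref{lem:time} we must decide whether $b\in\cone(Z)$. The remaining difficulty is that $Z$ may have exponentially many $S$-orbits.

\subsection{Arity one is in PTime}

In arity at most one, we can cut a firing vector into pieces that each concern a single variable. Let $t$ have $m\ge1$ variables. Its firing vector for the mode $x_j\mapsto\alpha_j$ at time $\tau$ has the form
\[
\delta_0(\tau)+\sum_{j=1}^m\delta_j(\alpha_j,\tau),
\]
where $\delta_0$ collects the contributions of nullary places and $\delta_j$ those of $x_j$. We replace these vectors by a set $Z_t$ that uses auxiliary places private to $t$. Below, $\alpha,\beta,\tau$ range over $\D$ subject to $\alpha<\beta$.

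If $t$ is ordered, we take binary places $r_1,\dots,r_m$, and $Z_t$ consists of
\begin{gather*}
\delta_0(\tau)+\delta_1(\alpha,\tau)+r_1(\alpha,\tau),\qquad -r_m(\alpha,\tau),\\
\delta_{j+1}(\beta,\tau)+r_{j+1}(\beta,\tau)-r_j(\alpha,\tau)\qquad(1\le j<m).
\end{gather*}
If $t$ is unordered, we take binary places $r,r'$ and unary places $q_1,\dots,q_m$, and $Z_t$ consists of
\begin{gather}
\delta_0(\tau)+\textstyle\sum_jq_j(\tau)+r(\alpha,\tau),\qquad r(\beta,\tau)-r'(\alpha,\tau),\qquad -r'(\alpha,\tau),\notag\\
\delta_j(\alpha,\tau)-q_j(\tau)+r'(\alpha,\tau)-r(\alpha,\tau)\qquad(1\le j\le m).\label{eq:assign}
\end{gather}

For the unordered case we need the decomposition of histograms~\cite{HLT,GSAH}, a form of Birkhoff's theorem. \emph{A finite nonnegative rational matrix whose row sums all equal $c$, and whose column sums are at most $c$, is a $\Q^+$-combination of $0/1$ matrices of injections from rows to columns, with coefficients summing to $c$.}

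\begin{lemma}\label{lem:split}
The vectors of $\cone(Z_t)$ without auxiliary tokens are exactly the $\Q^+$-combinations of firing vectors of $t$.
\end{lemma}

\begin{proof}
Every firing vector is a sum of elements of $Z_t$: visit the values of its mode in increasing order.

Conversely, take a $\Q^+$-combination of $Z_t$ in which the auxiliary tokens cancel. They cancel separately for each $\tau$, so we may assume that only one time stamp occurs. View the tokens on the places $r_j$, or on $r$ and $r'$, as vertices. View each element of $Z_t$ as an edge from the vertex it subtracts to the vertex it adds, using a source or a sink when one is missing. This graph is acyclic. Cancellation says that the coefficients form a finite flow, of some value $c$.

If $t$ is ordered, decompose the flow into paths from the source to the sink. The vectors along each path sum to a firing vector.

If $t$ is unordered, let $H(j,\alpha)$ be the coefficient of~\eqref{eq:assign}. Cancellation of $q_j(\tau)$ gives $\sum_\alpha H(j,\alpha)=c$. The sum $\sum_jH(j,\alpha)$ is the flow through the vertex $r(\alpha,\tau)$, which is at most $c$ by acyclicity. The whole combination equals $c\,\delta_0(\tau)+\sum_{j,\alpha}H(j,\alpha)\,\delta_j(\alpha,\tau)$. Decomposing $H$ writes it as a $\Q^+$-combination of firing vectors. \qed
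\end{proof}

Make this replacement for every transition that has variables. The vector $b$ has no auxiliary tokens, and the auxiliary places are private. So by Lemma~\ref{lem:split}, membership of $b$ in the cone is unaffected. The new set consists of polynomially many families of vectors, each with at most three data parameters, over places of arity at most two. We list representatives of its $S$-orbits in polynomial time and apply Theorem~\ref{thm:cone} with $k=2$. This proves the upper bound in part~1 of Theorem~\ref{thm:main}.

\subsection{Higher arities}

Let the input have size $n$ and the net have arity $k\le n$, so that $Z$ uses arity at most $k+1$. An $S$-orbit of $Z$ is described by a transition, or by a place and a kind of transport vector, together with the order type over $S$ of at most $n+2$ values. So there are $2^{n^{O(1)}}$ orbits, each with a representative of polynomial size.

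Listing all orbits and applying Theorem~\ref{thm:cone} takes exponential time. This gives the upper bound in part~3.

For fixed $k$, Theorem~\ref{thm:cara} shows that if $b\in\cone(Z)$, then $b$ lies in the cone generated by polynomially many orbits. We guess these orbits and verify the guess in polynomial time by Theorem~\ref{thm:cone}. This gives the upper bound in part~2.

If the number of variables per transition is also bounded, then $Z$ has only polynomially many $S$-orbits, and no guessing is needed. This proves the last statement of Theorem~\ref{thm:main}.

\begin{remark}
The three bounds of this subsection remain valid if the modes of a transition are specified by an arbitrary Boolean combination of constraints $x_i<x_j$ and $x_i=x_j$. We only used that the set of modes is invariant under automorphisms and that membership in it can be checked in polynomial time.
\end{remark}

\section{Conclusion}

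We have classified continuous reachability for data Petri nets by arity. In no arity does ordering the data make the problem harder, although it can force runs to use exponentially many values. The same method decides nonnegative rational solvability of linear equations over ordered data of any arity.

The correctness proof goes through compactness. The algorithm therefore decides whether a run exists without constructing one, and we obtain no explicit upper bound on the number of data values that a run needs. It remains open whether the exponential growth in Example~\ref{ex:exp} is the worst case in fixed arity. It would also be interesting to use the polynomial-time procedure for pruning in coverability algorithms for ordered data nets.

\section{Appendix}

\subsection{Proofs from Section~\ref{sec:local}}\label{app:local}

Lemma~\ref{lem:sep} is proved by averaging with signed weights. Consider formal $\Q$-combinations of increasing tuples of data values. Let $\partial_i$ be the linear map that deletes the $i$-th coordinate, and let juxtaposition denote concatenation, extended bilinearly.

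\begin{lemma}\label{lem:signed}
Let $I$ be a nonempty open interval of $\D$ and let $n\ge0$. There are $\mu_0,\dots,\mu_n$ such that $\mu_j$ is a combination of increasing $j$-tuples from $I$ with coefficients summing to $1$, and $\partial_i\mu_j=\mu_{j-1}$ for all $1\le i\le j\le n$.
\end{lemma}

\begin{proof}
We use induction on $n$. For $n=0$ take the empty tuple. For $n\ge1$ choose $\gamma\in I$. Let $L_0,\dots,L_{n-1}$ and $R_0,\dots,R_{n-1}$ be given by the induction hypothesis for the parts of $I$ below and above $\gamma$. Put
\[
\mu_n=\sum_{j=1}^nL_{j-1}\,\gamma\,R_{n-j}-\sum_{j=1}^{n-1}L_jR_{n-j}.
\]
Its coefficients sum to $n-(n-1)=1$.

For $1\le i<n$, the map $\partial_{i+1}-\partial_i$ kills each term in which positions $i$ and $i+1$ lie in the same factor. It acts on the other three terms as follows:
\begin{align*}
L_{i-1}\gamma R_{n-i}&\ \mapsto\ L_{i-1}\gamma R_{n-i-1}-L_{i-1}R_{n-i},\\
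L_i\gamma R_{n-i-1}&\ \mapsto\ L_iR_{n-i-1}-L_{i-1}\gamma R_{n-i-1},\\
-L_iR_{n-i}&\ \mapsto\ L_{i-1}R_{n-i}-L_iR_{n-i-1}.
\end{align*}
The images sum to zero. So all $\partial_i\mu_n$ are equal, and we call their common value $\mu_{n-1}$. For $i<n$ we have
\[
\partial_i\mu_{n-1}=\partial_i\partial_n\mu_n=\partial_{n-1}\partial_i\mu_n=\partial_{n-1}\mu_{n-1}.
\]
Thus all $\partial_i\mu_{n-1}$ are equal as well, and we continue in the same way down to $\mu_0$. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:sep}]
Write $v=w+\sum_ia_i(e_i-e'_i)$, where $w\in W$ and the tokens $e_i,e_i'$ lie in the same $R$-orbit. Let $A$ be the set of data values in these tokens. For each gap $I$ of $R$, apply Lemma~\ref{lem:signed} with $n=|A\cap I|$. We read $\mu_n$ as a combination of increasing maps $A\cap I\to I$. Take the product of these combinations over all gaps, and extend each resulting map to an element of $G_R$. This gives an operator
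\[
\varepsilon=\sum_jc_jh_j,\qquad h_j\in G_R,\quad\sum_jc_j=1.
\]

Let $e$ be a token with data in $A$. If $e$ has $m$ distinct values in a gap, then $\varepsilon$ replaces them according to the combination $\mu_m$ of that gap, whichever $m$ values of $A$ they are. Hence $\varepsilon e$ depends only on the $R$-orbit of $e$. It follows that $\varepsilon v=\varepsilon w\in W$.

On the other hand, every $h_j$ fixes the coset $v+W$, so $\varepsilon v\in v+W$. Hence $v\in W$. \qed
\end{proof}

\subsection{Proofs from Section~\ref{sec:reach}}\label{app:lower}

We prove the lower bounds of Theorem~\ref{thm:main}. PTime-hardness holds already without data~\cite{FH}. Both reductions below work whether the transitions are declared ordered or unordered.

\subsubsection{NP-hardness in arity two.}
We reduce from the clique problem. Given a graph and a number $m$ not exceeding its number of vertices, identify the vertices with data values. Take nullary places $\mathit{start}$ and $\mathit{goal}$ and a binary place $E$. Let $u$ be the sum of the tokens $E(\alpha,\beta)$ over all ordered pairs of adjacent vertices. Put $\mi=u+\mathit{start}$ and $\mf=u+\mathit{goal}$.

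There is one transition, with variables $x_1,\dots,x_m$. It consumes $\mathit{start}$ and produces $\mathit{goal}$. It also consumes and gives back $E(x_i,x_j)$ for all $i<j$. A clique of size $m$, listed in increasing order, gives a run of one step from $\mi$ to $\mf$. Conversely, any such run has a step with a positive coefficient. The content of $E$ never changes, so the mode of this step is a clique of size $m$.

\subsubsection{ExpTime-hardness.}
Alternating polynomial space equals ExpTime~\cite{CKS}. Consider an alternating machine with tape alphabet $\{1,\dots,h\}$ that, on a given input, is confined to $n$ cells, with $n$ polynomial. We treat accepting states as universal states without moves. The \emph{accepting} configurations form the least set that contains every existential configuration with some successor in the set, and every universal configuration with all successors in the set.

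Choose data values $\gamma_{i,a}$, for $i\le n$ and $a\le h$, ordered lexicographically by their indices. Take unary places $s_{i,a}$, and an $n$-ary place $c_{q,i}$ for each state $q$ and head position $i$. The configuration with state $q$, head position $i$ and tape $a_1\dots a_n$ is represented by the token $c_{q,i}(\gamma_{1,a_1},\dots,\gamma_{n,a_n})$. Let $\mf=\sum_{i,a}s_{i,a}(\gamma_{i,a})$, and let $\mi$ be $\mf$ plus the token of the initial configuration.

For each triple $(q,i,a)$ we create transitions with the variables
\[
y_1,\dots,y_{i-1},\ z_1,\dots,z_h,\ y_{i+1},\dots,y_n,
\]
in this order. Each of them consumes and gives back $s_{i,j}(z_j)$ for all $j\le h$, and consumes $c_{q,i}(y_1,\dots,z_a,\dots,y_n)$. A move that writes $a'$, enters state $q'$ and goes to cell $i'$ is represented by the output $c_{q',i'}(y_1,\dots,z_{a'},\dots,y_n)$. If $q$ is existential, there is one transition for each available move, producing its output. If $q$ is universal, there is a single transition, producing the outputs of all available moves.

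The contents of the places $s_{i,j}$ never change. Hence every step with a positive coefficient sends $z_j$ to $\gamma_{i,j}$. It replaces some amount of a configuration token by the same amount of one successor, or of each successor.

If the initial configuration is accepting, a finite accepting computation tree gives a run from $\mi$ to $\mf$. Suppose it is not. A step that consumes a non-accepting configuration produces at least the same amount of non-accepting configurations. Their total mass therefore stays at least $1$, and $\mf$ is not reachable. This completes the proof of Theorem~\ref{thm:main}. \qed

\end{document}
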